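\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ih}{\mathsf{A}(q)}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\codim}{codim}

\title{A converse to the Feng-Rao bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geil and Martin in~\cite{GM} strengthened the Feng-Rao bound in the setting
of general linear codes, where no curve is given. We show that if their
bound, or one of its predecessors, comes close to the Singleton bound, then a
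curve is nevertheless present. Suppose an $[n,k]$ code has designed distance
$d$, that $k$ and $d$ are proportional to $n$, and that $\gamma=n-k-d+3$ is at
most a small constant times $n$. Then, up to $O(\gamma)$ coordinates and
dimensions, the code is an algebraic geometry code from a curve of genus at
most $\gamma$. This determines the asymptotic reach of the Feng-Rao method: it
is the Tsfasman-Vl\u{a}du\c{t}-Zink bound, up to an additive constant in
Ihara's constant. The proof rests on a Freiman type theorem for component wise
products of codes, which also extends Castelnuovo's lemma to defects linear in
the dimension.
\end{abstract}

\section{Introduction}

The Feng-Rao bound~\cite{FR1,FR2} was introduced in order to obtain codes as
good as algebraic geometry codes by elementary means. It has since been
detached from curves altogether. The order bound~\cite{handbook} needs only an
algebra with an order function, and the formulation in~\cite{MM} needs only
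bases of $\F_q^n$. Salazar, Dunn and Graham~\cite{salazar} sharpened the bound
to the advisory bound, and Geil and Martin~\cite{GM} sharpened it again for
arbitrary linear codes. Behind this development lies a basic question. Can the
freedom of choosing arbitrary bases be used to certify long codes which are
substantially better than those from curves?

We answer this question for codes near the Singleton bound. We prove that
such a code is essentially an algebraic geometry code, and that the genus of
the curve exceeds the designed Singleton defect $n+1-k-d$ by at most $2$. As a
consequence, the best asymptotic rate $\alpha_q^{FR}(\delta)$ which any of the
above bounds can certify at relative distance $\delta$ satisfies
$$1-\delta-\frac{1}{\Ih}\ \le\ \alpha_q^{FR}(\delta)\ \le\
1-\delta-\frac{1}{\Ih+c}.$$
Here $\Ih$ is Ihara's constant, and $c$ depends on $\delta$ but not on $q$.
The left side is the Tsfasman-Vl\u{a}du\c{t}-Zink bound~\cite{TVZ}. Since
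$\Ih\le\sqrt q-1$ by~\cite{DV}, the certified gap to the Singleton bound is at
least $1/(\sqrt q+c)$. For comparison, the Plotkin bound only forces a gap of
$\delta/(q-1)$.

Pellikaan, Shen and van Wee~\cite{PSW} represented every linear code on a
curve, but with a genus unrelated to the Singleton defect.
San-Jos\'e~\cite{SJ} recently showed that the combinatorial footprint bound
cannot certify asymptotically good codes, whereas the Feng-Rao bound can. The
structure theorems closest to ours concern defect zero. Mirandola and
Z\'emor~\cite{MZ} characterized Reed-Solomon codes among MDS codes by the
dimension of their products, and M\'arquez-Corbella and Pellikaan~\cite{MP}
characterized them by error-correcting pairs.

Our main tool allows a defect proportional to the length. It says that two
codes in roughly general position whose product has small dimension come from
a common curve. In geometric language this is a problem in Castelnuovo theory.
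Eisenbud and Harris~\cite{Harris} conjectured that enough points in uniform
position in $\PP^r$ which impose at most $2r+m$ conditions on quadrics lie on
a curve of degree at most $r+m-1$, for $m$ up to about $r$. The case $m=1$ is
Castelnuovo's lemma, $m=2$ is due to Fano and to Eisenbud and Harris, and
Petrakiev~\cite{Petrakiev} treated $m=3$ for points in symmetric position. To
our knowledge the results for general $m$ require a number of points much
larger than $r$. We obtain the curve, with the conjectured degree, for all
$m\le\varepsilon r$ from slightly more than $2r$ points, allowing $O(m)$
exceptional points. Analogues of Freiman's theorem for subspaces of a given
function field were studied in~\cite{BCZ,CZ}. In our situation there is no
function field to start from, and producing one is the main difficulty.

Section~\ref{secstate} contains the statements. The theorem on products is
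proved in Section~\ref{secproducts} and applied in Section~\ref{secappl}.

\section{The converse and its ingredients}\label{secstate}

Put $\Gamma=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$. For a field $K$ we regard
$K^n$ as an algebra under the component wise product $\ast$. If $U,V$ are
subspaces of a commutative algebra, then $UV$ is the span of all products.
By $C_L(D,G)$ we denote the usual algebraic geometry code on a smooth,
projective, geometrically irreducible curve.

We first isolate the only feature of the Feng-Rao bound that we shall use.

\begin{definition}\label{defdesigned}
A code $C\subseteq\F_q^n$ has designed distance $d$ if its minimum distance is
at least $d$, and if there are vectors $u_1,\ldots,u_d$, $v_1,\ldots,v_d$, $z$
in $\F_q^n$ and a subcode $C_0\subseteq C$ of codimension at most $2$ such
that
\begin{enumerate}
\item[(T1)] $u_i\ast v_j\in C_0^\perp$ for $i\le j$,
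\item[(T2)] $z\cdot(u_i\ast v_j)$ is zero for $i<j$ and non-zero for $i=j$.
\end{enumerate}
\end{definition}

\begin{remark}
Consider three bases $(\mathcal U,\mathcal V,\mathcal W)$ as in~\cite{GM}, and
let $w_l$ be the first vector of $\mathcal W$ which is not orthogonal to $C$.
Suppose the advisory bound for $C$ is at least $d$. A set with the
$\mu$-property with respect to $l$ provides $u_1,\ldots,u_d\in\mathcal U$ and
$v_1,\ldots,v_d\in\mathcal V$ such that, for $i\le j$, the product
$u_i\ast v_j$ lies in $\Span\{w_1,\ldots,w_l\}$ and involves $w_l$ exactly
when $i=j$. So Definition~\ref{defdesigned} holds with $C_0=C\cap w_l^\perp$
and $z\in C\setminus C_0$. This covers the order bound and the Feng-Rao bound
with WB, WWB or OWB pairs, as the advisory bound improves on them.

For the bound of~\cite[Sec.~3]{GM} use Case~1 of the case distinction for this
$l$, or Case~0 if it is the only case. The products in (T1) then involve at
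most two vectors of $\mathcal W$ that are not orthogonal to $C$. Condition
(T2) is the property of the words of that case on which the bound rests, and
we understand it to be part of the bound.
\end{remark}

\begin{theorem}\label{thconverse}
For every $\rho>0$ there are $\varepsilon,c>0$ such that the following holds
for all $q$. Let $C$ be an $[n,k]$ code over $\F_q$ of designed distance $d$,
with
$$k\ge\rho n,\qquad d\ge\rho n,\qquad \gamma:=n-k-d+3\le\varepsilon n .$$
Then there is a curve over $\F_q$ of genus at most $\gamma$ with distinct
rational points indexed by a set $\Gamma'\subseteq\Gamma$ of size at least
$n-c\gamma$. If $D$ is the sum of these points, then for some divisor $G$ the
codes $C$ and $C_L(D,G)^\perp$, the latter extended by zeros, meet in a
subspace of codimension at most $c\gamma$ in each of them.
\end{theorem}

Let $\alpha_q^{FR}(\delta)$ be the supremum of the limiting rates of sequences
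of codes over $\F_q$ with $n\to\infty$ and designed distances $d$ satisfying
$d/n\to\delta$. Recall that $\Ih=\limsup_{g\to\infty}N_q(g)/g$, where $N_q(g)$
is the maximal number of rational points on a curve of genus $g$ over $\F_q$.

\begin{theorem}\label{thasym}
For every $0<\delta<1$ there is a constant $c$ such that for all $q$
$$1-\delta-\frac{1}{\Ih}\ \le\ \alpha_q^{FR}(\delta)\ \le\
1-\delta-\frac{1}{\Ih+c}.$$
\end{theorem}

Both theorems follow from a result on products. For $V\subseteq K^n$ and
$\Sigma\subseteq\Gamma$ let $V(-\Sigma)$ be the space of words of $V$ that
vanish on $\Sigma$. Its codimension in $V$ is the \textit{rank} of $V$ on
$\Sigma$.

\begin{definition}\label{defuniform}
The space $V$ is $\gamma$-uniform if
$\dim V(-\Sigma)\le(\dim V-|\Sigma|)_++\gamma$ for every set $\Sigma$ of
coordinates.
\end{definition}

MDS codes are $0$-uniform. An algebraic geometry code $C_L(D,G)$ with
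$\deg G<n$ on a curve of genus $g$ is $g$-uniform. A condition of this kind is
needed below to exclude direct sums of short codes.

\begin{theorem}\label{thproducts}
For every $\rho>0$ there are $\varepsilon,c>0$ such that the following holds
over every perfect field $K$. Let $1\le\gamma\le\varepsilon n$, and let
$A,B\subseteq K^n$ be $\gamma$-uniform of dimensions $a,b\ge\rho n$ with
$$a+b\le(1-\rho)n,\qquad \dim AB\le a+b+\gamma .$$
Then there is a set $\Gamma'\subseteq\Gamma$ of size at least $n-c\gamma$ with
the following property. Let $A',B'$ be the restrictions of $A,B$ to $\Gamma'$
and put
$$g'=\dim A'B'-\dim A'-\dim B'+1 .$$
There is a curve over $K$ of genus at most $g'$, with distinct rational points
indexed by $\Gamma'$ and of sum $D$, and there are divisors $G_A,G_B$ such
that
\begin{align*}
A'&\subseteq C_L(D,G_A), & \deg G_A&\le\dim A'-1+g',\\
B'&\subseteq C_L(D,G_B), & \deg G_B&\le\dim B'-1+g'.
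\end{align*}
\end{theorem}

\section{Codes with a small product}\label{secproducts}

In this section we prove Theorem~\ref{thproducts}. The hypotheses are
unchanged by extending the field, so we take $K$ algebraically closed and
descend at the end. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend
only on $\rho$. Each lemma is applied a bounded number of times in succession,
and $\varepsilon$ is chosen last. Thus a quantity which is $O(\gamma)$ is
smaller than one which is $\Omega(n)$.

The plan is as follows. We first show that having a small product is
essentially a transitive relation, even in algebras with nilpotent elements.
From this we deduce that the bilinear equations satisfied by the coordinates
have few isolated solutions among these coordinates. Hence they define a
curve, whose degree and genus we then estimate.

\subsection{Some results on products of subspaces}

We use two linear versions of Kneser's addition theorem. Part (a) is the
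theorem of Mirandola and Z\'emor~\cite{MZ}, applied to each indecomposable
summand of $UV$. Part (b) is due to Hou, Leung and Xiang~\cite{HLX} for
separable extensions and to Bachoc, Serra and Z\'emor~\cite{B```

Here is the complete paper from the start, as one document.

```latex
\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ih}{\mathsf{A}(q)}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\codim}{codim}

\title{A converse to the Feng-Rao bound}
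\author{}
\date{}

\begin{document}
\maketitle

\begin{abstract}
Geil and Martin in~\cite{GM} strengthened the Feng-Rao bound in the setting
of general linear codes, where no curve is given. We show that if their
bound, or one of its predecessors, comes close to the Singleton bound, then a
curve is nevertheless present. Suppose an $[n,k]$ code has designed distance
$d$, that $k$ and $d$ are proportional to $n$, and that $\gamma=n-k-d+3$ is at
most a small constant times $n$. Then, up to $O(\gamma)$ coordinates and
dimensions, the code is an algebraic geometry code from a curve of genus at
most $\gamma$. This determines the asymptotic reach of the Feng-Rao method: it
is the Tsfasman-Vl\u{a}du\c{t}-Zink bound, up to an additive constant in
Ihara's constant. The proof rests on a Freiman type theorem for component wise
products of codes, which also extends Castelnuovo's lemma to defects linear in
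the dimension.
\end{abstract}

\section{Introduction}

The Feng-Rao bound~\cite{FR1,FR2} was introduced in order to obtain codes as
good as algebraic geometry codes by elementary means. It has since been
detached from curves altogether. The order bound~\cite{handbook} needs only an
algebra with an order function, and the formulation in~\cite{MM} needs only
bases of $\F_q^n$. Salazar, Dunn and Graham~\cite{salazar} sharpened the bound
to the advisory bound, and Geil and Martin~\cite{GM} sharpened it again for
arbitrary linear codes. Behind this development lies a basic question. Can the
freedom of choosing arbitrary bases be used to certify long codes which are
substantially better than those from curves?

We answer this question for codes near the Singleton bound. We prove that
such a code is essentially an algebraic geometry code, and that the genus of
the curve exceeds the designed Singleton defect $n+1-k-d$ by at most $2$. As a
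consequence, the best asymptotic rate $\alpha_q^{FR}(\delta)$ which any of the
above bounds can certify at relative distance $\delta$ satisfies
$$1-\delta-\frac{1}{\Ih}\ \le\ \alpha_q^{FR}(\delta)\ \le\
1-\delta-\frac{1}{\Ih+c}.$$
Here $\Ih$ is Ihara's constant, and $c$ depends on $\delta$ but not on $q$.
The left side is the Tsfasman-Vl\u{a}du\c{t}-Zink bound~\cite{TVZ}. Since
$\Ih\le\sqrt q-1$ by~\cite{DV}, the certified gap to the Singleton bound is at
least $1/(\sqrt q+c)$. For comparison, the Plotkin bound only forces a gap of
$\delta/(q-1)$.

Pellikaan, Shen and van Wee~\cite{PSW} represented every linear code on a
curve, but with a genus unrelated to the Singleton defect.
San-Jos\'e~\cite{SJ} recently showed that the combinatorial footprint bound
cannot certify asymptotically good codes, whereas the Feng-Rao bound can. The
structure theorems closest to ours concern defect zero. Mirandola and
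Z\'emor~\cite{MZ} characterized Reed-Solomon codes among MDS codes by the
dimension of their products, and M\'arquez-Corbella and Pellikaan~\cite{MP}
characterized them by error-correcting pairs.

Our main tool allows a defect proportional to the length. It says that two
codes in roughly general position whose product has small dimension come from
a common curve. In geometric language this is a problem in Castelnuovo theory.
Eisenbud and Harris~\cite{Harris} conjectured that enough points in uniform
position in $\PP^r$ which impose at most $2r+m$ conditions on quadrics lie on
a curve of degree at most $r+m-1$, for $m$ up to about $r$. The case $m=1$ is
Castelnuovo's lemma, $m=2$ is due to Fano and to Eisenbud and Harris, and
Petrakiev~\cite{Petrakiev} treated $m=3$ for points in symmetric position. To
our knowledge the results for general $m$ require a number of points much
larger than $r$. We obtain the curve, with the conjectured degree, for all
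$m\le\varepsilon r$ from about $(2+\rho)r$ points, allowing $O(m)$
exceptional points. Analogues of Freiman's theorem for subspaces of a given
function field were studied in~\cite{BCZ,CZ}. In our situation there is no
function field to start from, and producing one is the main difficulty.

Section~\ref{secstate} contains the statements. The theorem on products is
proved in Section~\ref{secproducts} and applied in Section~\ref{secappl}.

\section{The converse and its ingredients}\label{secstate}

Put $\Gamma=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$. For a field $K$ we regard
$K^n$ as an algebra under the component wise product $\ast$. If $U,V$ are
subspaces of a commutative algebra, then $UV$ is the span of all products.
By $C_L(D,G)$ we denote the usual algebraic geometry code on a smooth,
projective, geometrically irreducible curve.

We first isolate the only feature of the Feng-Rao bound that we shall use.

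\begin{definition}\label{defdesigned}
A code $C\subseteq\F_q^n$ has designed distance $d$ if its minimum distance is
at least $d$, and if there are vectors $u_1,\ldots,u_d$, $v_1,\ldots,v_d$, $z$
in $\F_q^n$ and a subcode $C_0\subseteq C$ of codimension at most $2$ such
that
\begin{enumerate}
\item[(T1)] $u_i\ast v_j\in C_0^\perp$ for $i\le j$,
\item[(T2)] $z\cdot(u_i\ast v_j)$ is zero for $i<j$ and non-zero for $i=j$.
\end{enumerate}
\end{definition}

\begin{remark}
Consider three bases $(\mathcal U,\mathcal V,\mathcal W)$ as in~\cite{GM}, and
let $w_l$ be the first vector of $\mathcal W$ which is not orthogonal to $C$.
Suppose the advisory bound for $C$ is at least $d$. A set with the
$\mu$-property with respect to $l$ provides $u_1,\ldots,u_d\in\mathcal U$ and
$v_1,\ldots,v_d\in\mathcal V$ such that, for $i\le j$, the product
$u_i\ast v_j$ lies in $\Span\{w_1,\ldots,w_l\}$ and involves $w_l$ exactly
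when $i=j$. So Definition~\ref{defdesigned} holds with $C_0=C\cap w_l^\perp$
and $z\in C\setminus C_0$. This covers the order bound and the Feng-Rao bound
with WB, WWB or OWB pairs, as the advisory bound improves on them.

For the bound of~\cite[Sec.~3]{GM} use Case~1 of the case distinction for this
$l$, or Case~0 if it is the only case. The products in (T1) then involve at
most two vectors of $\mathcal W$ that are not orthogonal to $C$. Condition
(T2) is the property of the words of that case on which the bound rests, and
we understand it to be part of the bound.
\end{remark}

\begin{theorem}\label{thconverse}
For every $\rho>0$ there are $\varepsilon,c>0$ such that the following holds
for all $q$. Let $C$ be an $[n,k]$ code over $\F_q$ of designed distance $d$,
with
$$k\ge\rho n,\qquad d\ge\rho n,\qquad \gamma:=n-k-d+3\le\varepsilon n .$$
Then there is a curve over $\F_q$ of genus at most $\gamma$ with distinct
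rational points indexed by a set $\Gamma'\subseteq\Gamma$ of size at least
$n-c\gamma$. If $D$ is the sum of these points, then for some divisor $G$ the
codes $C$ and $C_L(D,G)^\perp$, the latter extended by zeros, meet in a
subspace of codimension at most $c\gamma$ in each of them.
\end{theorem}

Let $\alpha_q^{FR}(\delta)$ be the supremum of the limiting rates of sequences
of codes over $\F_q$ with $n\to\infty$ and designed distances $d$ satisfying
$d/n\to\delta$. Recall that $\Ih=\limsup_{g\to\infty}N_q(g)/g$, where $N_q(g)$
is the maximal number of rational points on a curve of genus $g$ over $\F_q$.

\begin{theorem}\label{thasym}
For every $0<\delta<1$ there is a constant $c$ such that for all $q$
$$1-\delta-\frac{1}{\Ih}\ \le\ \alpha_q^{FR}(\delta)\ \le\
1-\delta-\frac{1}{\Ih+c}.$$
\end{theorem}

Both theorems follow from a result on products. For $V\subseteq K^n$ and
$\Sigma\subseteq\Gamma$ let $V(-\Sigma)$ be the space of words of $V$ that
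vanish on $\Sigma$. Its codimension in $V$ is the \textit{rank} of $V$ on
$\Sigma$.

\begin{definition}\label{defuniform}
The space $V$ is $\gamma$-uniform if
$\dim V(-\Sigma)\le(\dim V-|\Sigma|)_++\gamma$ for every set $\Sigma$ of
coordinates.
\end{definition}

MDS codes are $0$-uniform. An algebraic geometry code $C_L(D,G)$ with
$\deg G<n$ on a curve of genus $g$ is $g$-uniform. A condition of this kind is
needed below to exclude direct sums of short codes.

\begin{theorem}\label{thproducts}
For every $\rho>0$ there are $\varepsilon,c>0$ such that the following holds
over every perfect field $K$. Let $1\le\gamma\le\varepsilon n$ be an integer,
and let $A,B\subseteq K^n$ be $\gamma$-uniform of dimensions $a,b\ge\rho n$
with
$$a+b\le(1-\rho)n,\qquad \dim AB\le a+b+\gamma .$$
Then there is a set $\Gamma'\subseteq\Gamma$ of size at least $n-c\gamma$ with
the following property. Let $A',B'$ be the restrictions of $A,B$ to $\Gamma'$
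and put
$$g'=\dim A'B'-\dim A'-\dim B'+1 .$$
There is a curve over $K$ of genus at most $g'$, with distinct rational points
indexed by $\Gamma'$ and of sum $D$, and there are divisors $G_A,G_B$ such
that
\begin{align*}
A'&\subseteq C_L(D,G_A), & \deg G_A&\le\dim A'-1+g',\\
B'&\subseteq C_L(D,G_B), & \deg G_B&\le\dim B'-1+g'.
\end{align*}
\end{theorem}

\section{Codes with a small product}\label{secproducts}

In this section we prove Theorem~\ref{thproducts}. The hypotheses are
unchanged by extending the field, so we take $K$ algebraically closed and
descend at the end. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend
only on $\rho$. Each lemma is applied a bounded number of times in succession,
and $\varepsilon$ is chosen last. Thus a quantity which is $O(\gamma)$ is
smaller than one which is $\Omega(n)$.

We first show that having a small product is essentially a transitive
relation, even in algebras with nilpotent elements. From this we deduce that
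few coordinates are isolated solutions of the bilinear equations which all
coordinates satisfy. Hence the solution set contains a curve, whose degree and
genus we then estimate.

\subsection{Some results on products of subspaces}

We use two linear versions of Kneser's addition theorem. Part (a) is the
theorem of Mirandola and Z\'emor~\cite{MZ}, applied to each indecomposable
summand of $UV$. Part (b) is due to Hou, Leung and Xiang~\cite{HLX} for
separable extensions and to Bachoc, Serra and Z\'emor~\cite{BSZ} in general.

\begin{theorem}\label{thkneser}
(a) Let $U,V\subseteq K^n$. The support of $UV$ has a partition into blocks
such that $UV$ is the direct sum of its restrictions to the blocks, and such
that the ranks $u_i,v_i,w_i\ge1$ of $U,V,UV$ on the $i$th block satisfy
$w_i\ge u_i+v_i-1$.

(b) Let $E/F$ be a finite field extension, let $U,V\subseteq E$ be non-zero
$F$-subspaces, and let $E_0$ be the field $\{x\in E\mid xUV\subseteq UV\}$.
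Then
$$\dim_F UV\ge\dim_F E_0U+\dim_F E_0V-\dim_F E_0 .$$
\end{theorem}

Let $\cO$ be a finite dimensional commutative $K$-algebra with an algebra
homomorphism $\pi:\cO\to K^{m}$, where $m\le n$. Coordinates, zeros and
supports of elements of $\cO$ are those of their images, so that
Definition~\ref{defuniform} applies to subspaces of $\cO$. We call
$V\subseteq\cO$ \textit{uniform} if it is $O(\gamma)$-uniform and
$\Omega(n)\le\dim V\le m$. We write
$$U\sim V\quad\text{if}\quad\dim UV\le\dim U+\dim V+O(\gamma).$$
A uniform space has $O(\gamma)$ common zeros and meets $\ker\pi$ in dimension
$O(\gamma)$. Its subspaces of codimension $O(\gamma)$ are uniform.

\begin{lemma}\label{lemCD}
Let $U,V$ be uniform of dimensions $u,v$.
\begin{enumerate}
\item[(a)] For every subspace $Y\subseteq\cO$,
$$\dim\pi(UY)\ge\min\{u+\dim\pi(Y),\,|\Supp Y|\}-O(\gamma).$$
\item[(b)] Suppose $u+v\le m$ and $U$ is $\gamma_0$-uniform, where
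$\gamma_0=O(\gamma)$. If $Y\subseteq U$ and $\dim Y>\gamma_0$, then
$\dim YV\ge\dim Y+v-O(\gamma)$.
\item[(c)] The rank of $UV$ on any $\Sigma$ is at least
$\min\{u+v,|\Sigma|\}-O(\gamma)$. In particular, if $U\sim V$ and
$u+v\le m-\Omega(n)$, then $UV$ is uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Theorem~\ref{thkneser}(a) to $\pi(U)$ and $\pi(Y)$, with ranks
$u_i,y_i,w_i$. The blocks cover all but $O(\gamma)$ elements of $\Supp Y$, so
$\sum y_i\ge\dim\pi(Y)-O(\gamma)$. If some block has at least $u$ elements,
then $u_i\ge u-O(\gamma)$ for this block, and
$\sum w_i\ge u+\sum y_i-O(\gamma)$. Otherwise the blocks can be grouped into
$O(1)$ sets of size at most $u$. Applying uniformity to each group gives
$\sum w_i\ge\sum u_i\ge|\Supp Y|-O(\gamma)$.

(b) The space $Y$ has at most $u-\dim Y+\gamma_0$ common zeros. Hence
$|\Supp Y|\ge v+\dim Y-\gamma_0$, and we apply (a) to $V$ and $Y$.

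(c) Apply (a) to $\pi(U)$ and the space obtained from $\pi(V)$ by setting the
entries outside $\Sigma$ equal to zero.
\end{proof}

The next proof adapts Petridis's method~\cite{Petridis} of passing to a subset
of minimal growth and adding one translate at a time. The additional point is
that most of the steps correspond to a single coordinate, and that such steps
are lossless.

\begin{lemma}\label{lemtrans}
Let $U,V,V'$ be uniform of dimensions $u,v,v'$ with $u+v+v'\le m-\Omega(n)$.
Suppose that $U\sim V$ and $U\sim V'$. Then there is a subspace
$U'\subseteq U$ of codimension $O(\gamma)$ such that
\begin{equation}\label{eqtriple}
\dim U'VV'\le u+v+v'+O(\gamma).
\end{equation}
Moreover, for every $x\in U'$,
\begin{equation}\label{eqtrans}
\dim\pi(VV')+\dim x(VV'\cap\ker\pi)\le v+v'+O(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Put $M=\lceil 3n/u\rceil=O(1)$, and let $U'$ minimize $\dim YV-M\dim Y$ over
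all subspaces $Y\subseteq U$. The value at $Y=U$ is at most $-n$, so
$\dim U'=\Omega(n)$. Comparing the values at $U'$ and $U$ with the help of
Lemma~\ref{lemCD}(b) shows that $U'$ has codimension $O(\gamma)$. For
$Y\subseteq U'$ put $\Delta(Y)=\dim U'V-\dim YV$. With codimensions taken in
$U'$, minimality gives
\begin{equation}\label{eqDelta}
\Delta(Y)\le M\codim Y .
\end{equation}

Call a coordinate $Q$ good if $U'$ does not vanish at $Q$ and
$\Delta(U'(-Q))\le1$. We claim that all but $O(\gamma)$ coordinates are good.
If $Y+Y'=U'$, then $YV+Y'V=U'V$, and therefore
$\Delta(Y\cap Y')\ge\Delta(Y)+\Delta(Y')$. Let $\Sigma$ be a set of at most
$u/2$ coordinates, none of them good, on which $U'$ has rank $|\Sigma|$. It
follows that $\Delta(U'(-\Sigma))\ge2|\Sigma|$. On the other hand
$\Delta(U'(-\Sigma))\le|\Sigma|+O(\gamma)$ by Lemma~\ref{lemCD}(b). So
$|\Sigma|=O(\gamma)$, and the claim follows since $U'$ is uniform.

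Let $V'$ be $\gamma_0$-uniform. Choose a set $\Sigma$ of $h=v'-O(\gamma)$ good
coordinates on which $V'$ has rank $h$, with $v'-h>\gamma_0$. Then
$V'(-\Sigma)$ has at most $v'$ common zeros, so it contains an element $y_0$
with at most $v'$ zeros. Consequently $\dim y_0U'\ge u-O(\gamma)$. Extend
$y_0$ to a basis of $V'(-\Sigma)$, and then to a basis $y_0,\ldots,y_{v'-1}$
of $V'$ whose last $h$ members restrict to the unit vectors on $\Sigma$. For
each of the last $h$ indices $j$, let $Q_j\in\Sigma$ be the coordinate where
$y_j$ equals $1$. For $j\ge1$ define
$$Y_j=\{x\in U'\mid xy_j\in U'y_0+\cdots+U'y_{j-1}\}.$$
Then
$$\sum_{j\ge1}\codim Y_j=\dim U'V'-\dim U'y_0\le h+O(\gamma).$$
For the last $h$ indices we have $Y_j\subseteq U'(-Q_j)$, a space of
codimension one. Hence $Y_j=U'(-Q_j)$ except for a set of indices whose
codimensions sum to $O(\gamma)$. By goodness and~\eqref{eqDelta} we get
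$\sum_j\Delta(Y_j)\le h+O(\gamma)$. Since
$Y_jVy_j\subseteq\sum_{i<j}U'Vy_i$, we conclude that
$$\dim U'VV'\le\dim U'V+\sum_{j\ge1}\Delta(Y_j)\le u+v+v'+O(\gamma).$$

Finally, $\dim U'VV'\ge\dim\pi(U'VV')+\dim x(VV'\cap\ker\pi)$. By
Lemma~\ref{lemCD}(a) the first term is at least
$\min\{u+\dim\pi(VV'),m\}-O(\gamma)$. By~\eqref{eqtriple} the minimum cannot
be $m$, and~\eqref{eqtrans} follows.
\end{proof}

\subsection{Few coordinates are isolated}

Let $A,B$ be as in Theorem~\ref{thproducts}, with $a\le b$, and put $W=AB$.
Let $I$ be the kernel of the multiplication map $A\otimes B\to W$. Its
elements are bilinear equations, and they define a closed subscheme
$$Z=Z(A,B)\subseteq\PP(A^*)\times\PP(B^*).$$
Every coordinate $P$ at which neither $A$ nor $B$ vanishes defines a point of
$Z$ by evaluation. We denote this point by $P$ as well. At most $2\gamma$
coordinates fail to define a point.

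\begin{proposition}\label{propisolated}
If $5a+b\le n$, then only $O(\gamma)$ coordinates are isolated points of $Z$.
\end{proposition}

\begin{proof}
An \textit{arc of length $N$} at $P$ is a pair of linear maps from $A$ and $B$
to $K[\tau]/(\tau^N)$ which reduce modulo $\tau$ to evaluation at $P$, and
whose product annihilates $I$. For $N\ge2$ we also require that some element
of $A$ or $B$ is mapped to an element of order exactly one. An arc gives a
surjection from the local ring of $Z$ at $P$ onto $K[\tau]/(\tau^N)$. So an
isolated point $P$ has an arc of maximal length $N_P\ge1$, and we fix one.
Maximality has the following consequences.

\textit{Type 1: $N_P=1$.} A linear functional on $W$ which vanishes on
$A(-P)B(-P)$ has the form
$\alpha\beta\mapsto\lambda(\alpha)\beta(P)+\alpha(P)\mu(\beta)$. If it were
not a multiple of evaluation at $P$, then
$\alpha\mapsto\alpha(P)+\lambda(\alpha)\tau$ and
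$\beta\mapsto\beta(P)+\mu(\beta)\tau$ would form an arc of length $2$. Hence
\begin{equation}\label{eqtype1}
A(-P)B(-P)\text{ has codimension one in }W.
\end{equation}

\textit{Type 2: $N=N_P\ge2$.} Lift the arc to linear maps into
$K[\tau]/(\tau^{N+1})$, denoted by a tilde. Then
\begin{equation}\label{eqtype2}
\text{some }\textstyle\sum\alpha_i\otimes\beta_i\in
I\cap\big(A(-P)\otimes B(-P)\big)\text{ has }
\sum\tilde\alpha_i\tilde\beta_i\in K^*\tau^{N}.
\end{equation}
Indeed, otherwise the functional on $I$ given by the coefficient of $\tau^N$
extends to a functional on $A\otimes B$ which vanishes on
$A(-P)\otimes B(-P)$. This extension has the form
$\lambda(\alpha)\beta(P)+\alpha(P)\mu(\beta)$. Subtracting $\lambda\tau^N$ and
$\mu\tau^N$ from the lifts then gives an arc of length $N+1$.

Let $T$ be a set of $t\le a/2$ isolated coordinates of the same type, on which
both $A$ and $B$ have rank $t$. By uniformity it suffices to prove that
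$t=O(\gamma)$. The arcs embed $A$ and $B$ in
$$\cO=K^{\Gamma\setminus T}\times\prod_{P\in T}K[\tau]/(\tau^{N_P}),$$
which we equip with the reduction map $\pi:\cO\to K^n$. The arcs annihilate
$I$, so $A\sim B$ holds in $\cO$.

\textit{Step 1: higher products.} Apply Lemma~\ref{lemtrans} to $(B,A,A)$. By
\eqref{eqtrans} and Lemma~\ref{lemCD}(c) there is an $x\in B$ with $O(\gamma)$
zeros such that $\dim x(A^2\cap\ker\pi)=O(\gamma)$, and moreover
$\dim\pi(A^2)\le2a+O(\gamma)$. Remove the zeros of $x$ from $T$, and pass to
the corresponding quotient of $\cO$. Now multiplication by $x$ is injective on
$\ker\pi$, so $A\sim A$ in $\cO$. Apply Lemma~\ref{lemtrans} to $(A,A,A)$,
obtaining $A_1\subseteq A$, and then to $(A_1,A,B)$. This gives a subspace
$A_2\subseteq A$ of codimension $O(\gamma)$ with
\begin{equation}\label{eqA2}
\dim A_2A^2\le3a+O(\gamma),\qquad \dim A_2AB\le2a+b+O(\gamma).
\end{equation}
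The spaces $A^2$ and $AB$ are uniform by Lemma~\ref{lemCD}(c).

\textit{Step 2: division by $\tau$.} Let $\theta\in\cO$ have the component
$\tau$ at each $P\in T$ and $1$ elsewhere. Division by $\theta$ is an
isomorphism of $\cO$-modules from $\cO(-T)$ onto the quotient algebra
$$\cO^-=K^{\Gamma\setminus T}\times\prod_{P\in T}K[\tau]/(\tau^{N_P-1}).$$
We equip $\cO^-$ with the projection $\pi^-$ to $K^{\Gamma\setminus T}$, and
put
$$\hat A=A^2(-T)/\theta,\qquad \hat B=(AB)(-T)/\theta .$$
These are uniform subspaces of $\cO^-$, of dimensions $2a-t$ and $a+b-t$ up to
$O(\gamma)$. The image $A_2^-$ of $A_2$ in $\cO^-$ is uniform of dimension
$a-O(\gamma)$. The two spaces in~\eqref{eqA2} have rank at least
$t-O(\gamma)$ on $T$. Therefore $A_2^-\sim\hat A$ and $A_2^-\sim\hat B$. As
$5a+b\le n$, Lemma~\ref{lemtrans} applies to $(A_2^-,\hat A,\hat B)$. It
yields an $x\in A$ with $O(\gamma)$ zeros such that
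\begin{equation}\label{eqkey}
\dim\pi^-(\hat A\hat B)+\dim x(\hat A\hat B\cap\ker\pi^-)
\le3a+b-2t+O(\gamma).
\end{equation}
We finish by showing that the left side is at least $3a+b-t-O(\gamma)$. For
$P\in T$ choose $e_P\in A$ and $f_P\in B$ with value $1$ at $P$ and value $0$
on $T\setminus\{P\}$.

\textit{Step 3 for Type 1.} Here $\cO=K^n$, and the left side of~\eqref{eqkey}
is the dimension of $R=A^2(-T)\cdot(AB)(-T)$. The $e_P$ together with a basis
of $A(-T)$ form a basis of $A$, and similarly for $B$. Say that $e_P$ and
$f_P$ carry the label $P$. Consider a product of three basis vectors of $A$
and one of $B$. If no label occurs more than twice, the four factors can be
split into two pairs, neither of which repeats a label. The product then lies
in $R$. Otherwise the product lies in $e_P^2W$ for some $P\in T$. Since
$e_P^2A(-P)B(-P)\subseteq R$, it follows from~\eqref{eqtype1} that $R$ has
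codimension at most $t$ in $A^3B$. By Lemma~\ref{lemCD}(c),
$\dim A^3B\ge3a+b-O(\gamma)$, as required.

\textit{Step 3 for Type 2.} For $P\in T$ take the relation
in~\eqref{eqtype2} and form
$$z_P=\sum_i\frac{e_P\alpha_i}{\theta}\cdot\frac{e_P\beta_i}{\theta}
\in\hat A\hat B .$$
In each factor of $\cO^-$ other than the one at $P$, this equals
$(e_P/\theta)^2\sum\alpha_i\beta_i=0$. In the factor at $P$ it is a non-zero
multiple of $\tau^{N_P-2}$, by~\eqref{eqtype2}. So the elements $xz_P$ with
$x(P)\ne0$ are linearly independent, and the second term of~\eqref{eqkey} is
at least $t-O(\gamma)$. The first term is at least $3a+b-2t-O(\gamma)$ by
Lemma~\ref{lemCD}(c).
\end{proof}

\subsection{The curve}

In this subsection we do not assume that $5a+b\le n$. The elements of $A$, $B$
and $W$ give sections of line bundles on $Z$. For $\cY\subseteq Z$ let
$A_\cY,B_\cY,W_\cY$ be their restrictions to $\cY$, of dimensions
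$a_\cY,b_\cY,w_\cY$. If $a_\cY<a-\gamma$, we can apply Lemma~\ref{lemCD}(b) to
the kernel of $A\to A_\cY$, whose product with $B$ vanishes on $\cY$. This and
the symmetric argument give
\begin{equation}\label{eqdrop}
\begin{split}
a_\cY<a-\gamma\ &\Longrightarrow\ w_\cY\le a_\cY+O(\gamma),\\
b_\cY<b-\gamma\ &\Longrightarrow\ w_\cY\le b_\cY+O(\gamma).
\end{split}
\end{equation}
For an irreducible curve $X\subseteq Z$ we have $w_X\ge a_X+b_X-1$, as one
sees from the orders of vanishing at a smooth point. By~\eqref{eqdrop} there
are then just two possibilities. Either $a_X,b_X=O(\gamma)$, and we call $X$
\textit{small}. Or $a_X\ge a-\gamma$ and $b_X\ge b-\gamma$, and we call $X$
\textit{big}.

We shall use the following observation, and the one obtained by exchanging $A$
and $B$.
\begin{itemize}
\item[(G)] A general $\alpha\in A_X$ vanishes at $a_X-1$ points of $X$ on
which $A$ has rank $a_X-1$ and $B$ has rank $\min\{a_X-1,b_X\}$.
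\end{itemize}
Indeed, $a_X-1$ general points have these ranks and determine $\alpha$ up to a
scalar. The resulting rational map $X^{a_X-1}\dashrightarrow\PP(A_X)$ has
finite fibres, so it is dominant.

\begin{proposition}\label{propunique}
Only $O(\gamma)$ coordinates lie on small curves, and there is at most one big
curve.
\end{proposition}

\begin{proof}
Let $\cY$ be a finite union of curves in $Z$. Take many distinct points on
each of them, so many that a section in $A$, $B$ or $W$ which vanishes at all
but one of the points vanishes on $\cY$. Apply Theorem~\ref{thkneser}(a) on
this set of points. No block is a single point. Since distinct points of $Z$
are separated by $A$ or by $B$, the ranks on each block satisfy
$a_i+b_i\ge3$. Hence $w_\cY\ge\frac23(a_\cY+b_\cY)$. So if both hypotheses
in~\eqref{eqdrop} hold, then $a_\cY+b_\cY\le c_0\gamma$ for a fixed
$c_0=O(1)$. Adding a small curve to such a $\cY$ preserves both hypotheses.
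By induction every finite union of small curves has $a_\cY\le c_0\gamma$. As
$A$ is uniform, the union contains $O(\gamma)$ coordinates.

Suppose that $X_1\ne X_2$ are big. Let $H_j$ be the zero set on $X_j$ of a
general $\alpha\in A$. These sets are finite and disjoint. Put
$H=H_1\cup H_2$. Since $\alpha B$ vanishes on $H$, we have
$w_H\le a+O(\gamma)$. By (G), both $A$ and $B$ have rank at least
$a-O(\gamma)$ on each $H_j$. Apply Theorem~\ref{thkneser}(a) on $H$. From
$\sum(a_i+b_i-1)\le a+O(\gamma)$ we get $\sum(a_i-1)=O(\gamma)$ and
$\sum(b_i-1)=O(\gamma)$. So at least $a-O(\gamma)$ blocks have $a_i=b_i=1$,
and these blocks are single points. We may assume that at least half of them
lie in $H_2$. Then $w_H\ge w_{H_1}+a/2-O(\gamma)\ge3a/2-O(\gamma)$, a
contradiction.
\end{proof}

The next proof is Castelnuovo's hyperplane section argument. Kneser's theorem
takes the place of the uniform position principle, which makes the argument
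valid in every characteristic.

\begin{proposition}\label{propdegree}
Let $X$ be big, and put $g_X=w_X-a_X-b_X+1\le3\gamma+1$. Let $L_A,L_B$ be the
line bundles on the normalization $\tilde X$ which are generated by $A_X$ and
$B_X$. Then
$$\deg L_A\le a_X-1+g_X,\qquad \deg L_B\le b_X-1+g_X,$$
and $\tilde X$ has genus at most $g_X$. The projections of $X$ to $\PP(A^*)$
and $\PP(B^*)$ are birational onto their images. For either image, the
coordinates lying on it are, after omitting $O(\gamma)$ of them, distinct
smooth points of it.
\end{proposition}

\begin{proof}
Let $\alpha=\sum t_i\alpha_i$, where the $\alpha_i$ form a basis of $A_X$ and
the $t_i$ are indeterminates. Put $F=K(t_1,t_2,\ldots)$. The variety of pairs
consisting of a point of $\tilde X$ and a section in $A_X$ vanishing there is
a vector bundle over $\tilde X$, hence integral. So the zero divisor of
$\alpha$ is a single reduced closed point of $\tilde X_F$. Its residue field
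$E$ has degree $\deg L_A$ over $F$, and it is generated by $F$ and $K(X)$. Let
$\bar A,\bar B\subseteq E$ be the images of $A_X\otimes F$ and $B_X\otimes F$,
scaled so as to contain $1$. Taking dimensions over $F$, we have
$$\dim\bar A=a_X-1,\qquad \dim\bar B\ge\min\{a_X-1,b_X\},$$
$$\dim\bar A\bar B\le w_X-b_X=\dim\bar A+g_X .$$
Here we used (G) and the fact that $\alpha B_X$ is mapped to zero.

Let $E_0$ be the field in Theorem~\ref{thkneser}(b). If
$\bar B\not\subseteq E_0$, then $\dim E_0\le\frac12\dim E_0\bar B$, and so
$\dim\bar A\bar B\ge\dim\bar A+\frac12\dim\bar B$, which is too large. Thus
$\bar B\subseteq E_0$. Since $a\le b$, we get
$\dim E_0\ge a-O(\gamma)>\frac12\dim\bar A\bar B$. Therefore
$\bar A\bar B=E_0$. So $E_0$ contains $\bar A$ and $\bar B$, which generate
$E$. It follows that $\deg L_A=\dim\bar A\bar B\le a_X-1+g_X$.

The image of $X$ in $\PP(A^*)$ has degree at least
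$a_X-1>\frac12\deg L_A$, so this projection is birational. Now exchange the
roles of $A$ and $B$. As before we find $\bar A\subseteq E_0$, and by
birationality $\bar A$ alone generates $E$. Hence $\bar A\bar B=E$, so
$\deg L_B\le b_X-1+g_X$, and the second projection is birational too. By
Clifford's theorem $L_A$ is non-special. Riemann-Roch then shows that the
genus is at most $\deg L_A+1-a_X\le g_X$.

Let $\Sigma$ be a set of at most $a/2$ coordinates which are singular points
of the image in $\PP(A^*)$, and on which $A$ has rank $|\Sigma|$. The sections
vanishing on $\Sigma$ have a base divisor of degree at least $2|\Sigma|$. So
$a_X-|\Sigma|\le\deg L_A-2|\Sigma|+1$, that is, $|\Sigma|\le g_X$. By
uniformity only $O(\gamma)$ coordinates are singular points. Also by
uniformity, at most $\gamma$ coordinates give the same point as an earlier
one. The same argument applies to $B$.
\end{proof}

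\subsection{Proof of Theorem~\ref{thproducts}}

Suppose first that only $O(\gamma)$ coordinates are isolated in $Z$. By
Proposition~\ref{propunique} there is exactly one big curve $X$, and it
contains all but $O(\gamma)$ coordinates. Being unique, $X$ is Galois
invariant, so it is defined over the original perfect field. By
Proposition~\ref{propdegree} there is a set $\Gamma'$ of $n-O(\gamma)$
coordinates which give distinct rational points of $\tilde X$. Since
$|\Gamma'|>\deg L_A+\deg L_B$, restriction to $\Gamma'$ identifies
$A_X,B_X,W_X$ with $A',B',A'B'$. Hence $g'=g_X$. Evaluation at a coordinate in
$\Gamma'$ singles out a basis vector of the corresponding fibre of $L_A$. By
weak approximation some rational section of $L_A$ takes these values, and we
let $G_A$ be its divisor. Define $G_B$ in the same way. All assertions now
follow from Proposition~\ref{propdegree}. In view of
Proposition~\ref{propisolated}, this proves the theorem when $5a+b\le n$.

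It remains to show that few coordinates are isolated without this assumption.
We use the case just proved, with a smaller $\rho$. We also use repeatedly
that a section on a curve vanishes identically if it has more zeros than its
degree.

Put $s=\lfloor\rho n/20\rfloor$, and consider sets $T$ with
$a-2s\le|T|\le a-s$. The restrictions of $A(-T)$ and $B$ to
$\Gamma\setminus T$ are uniform, and they satisfy $A(-T)\sim B$ because $W$ is
uniform. As $10s+b+O(\gamma)\le n-a$, the case already proved applies to them.
Let $X_T\subseteq\PP(B^*)$ be the image of their big curve. Suppose
$T\subseteq T'$. By counting zeros, the linear and bilinear equations of the
pair belonging to $T'$ hold on the big curve belonging to $T$. So the latter
projects onto the big curve belonging to $T'$, and $X_T=X_{T'}$. Any two of
our sets are linked by a chain of inclusions, so $X_T$ is independent of $T$.
The complements of $O(1)$ of the sets cover $\Gamma$. Hence all but
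$O(\gamma)$ coordinates lie on $X_T$. As in Proposition~\ref{propdegree}, all
but $O(\gamma)$ of them are distinct smooth points.

Delete the other coordinates. Then $B\subseteq C_L(D,G_B)$ on a curve of genus
$O(\gamma)$, with $\deg G_B\le b+O(\gamma)$. On this curve take $S=C_L(D,G_0)$
with $\deg G_0=s$. The code $S$ is uniform, $S\sim S$ and $S\sim B$.
Lemma~\ref{lemtrans}, applied to $(B,S,A)$, gives $S\sim A$. The case already
proved applies to $(S,A)$ and represents both codes on a second curve. Each of
the two curves maps birationally into $\PP(S^*)$. Counting zeros, we see that
both images, embedded diagonally, are big curves in $Z(S,S)$. So they coincide
by Proposition~\ref{propunique}. Thus, apart from $O(\gamma)$ coordinates, $A$
and $B$ are represented on the same curve and at the same points, by divisors
of total degree $a+b+O(\gamma)\le n-\Omega(n)$. Counting zeros once more, all
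equations in $I$ hold on this curve. It therefore gives a curve in $Z$ through
all but $O(\gamma)$ coordinates, and the first paragraph applies. \qed

\section{Applications}\label{secappl}

\subsection{Codes with a large designed distance}

Let $C$ be as in Theorem~\ref{thconverse}, with the data of
Definition~\ref{defdesigned}. Put
$$W^+=C_0^\perp,\qquad \kappa=n-d,\qquad a=\lfloor\rho n/5\rfloor,\qquad
b=d-a,$$
$$A=\Span\{u_1,\ldots,u_a\},\qquad B=\Span\{v_{a+1},\ldots,v_d\}.$$
By (T2) these spaces have dimensions $a$ and $b$. By (T1) we have
$AB\subseteq W^+$, and $\dim W^+\le d-1+\gamma$. The Singleton bound gives
$\gamma\ge2$ and $\kappa\ge\rho n-1$. For a space $V$ let $V[\Sigma]$ consist
of its words with support in $\Sigma$.

\begin{lemma}\label{lemsupport}
For every $\Sigma\subseteq\Gamma$,
$$\dim A[\Sigma]+\dim B[\Sigma]\le\dim W^+[\Sigma]
\le(|\Sigma|-\kappa)_++\gamma .$$
\end{lemma}

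\begin{proof}
The code $C_0$ has minimum distance at least $d$, so $W^+$ has full rank on
any $d-1$ coordinates. This gives the second inequality.

By Gaussian elimination, $A[\Sigma]$ has a basis of vectors in
$u_i+\Span\{u_1,\ldots,u_{i-1}\}$ with distinct indices $i\le a$. Likewise
$B[\Sigma]$ has a basis of vectors in $v_j+\Span\{v_{j+1},\ldots,v_d\}$ with
distinct indices $j>a$. Replacing the corresponding $u_i$ and $v_j$ by these
vectors preserves (T1) and (T2). Let $J$ be the set of all these indices. For
$i\le j$ in $J$ we have $i\le a$ or $j>a$, so $u_i\ast v_j\in W^+[\Sigma]$.
Using an information set, choose a vector $z'$ of weight at most
$\dim W^+[\Sigma]$ which has the same inner products with $W^+[\Sigma]$ as
$z$. The matrix $(z'\cdot(u_i\ast v_j))_{i,j\in J}$ is triangular and
invertible, and its rank is at most the weight of $z'$. Hence
$|J|\le\dim W^+[\Sigma]$.
\end{proof}

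\begin{lemma}\label{lemuniform}
The spaces $A$ and $B$ are $O(\gamma)$-uniform.
\end{lemma}

\begin{proof}
Let $Y=A(-T)$, and apply Theorem~\ref{thkneser}(a) to $Y$ and $B$. By a piece
we mean a block of $YB$ or one of the sets
$$\Sigma_1=\Supp Y\setminus\Supp B,\qquad\Sigma_2=\Supp B\setminus\Supp Y .$$
The pieces are disjoint, and
$$\dim Y+b\le\sum_i(w_i+1)+\dim A[\Sigma_1]+\dim B[\Sigma_2].$$
There are $O(1)$ blocks of size larger than $\kappa$, and the other blocks can
be grouped into $O(1)$ sets of size at most $\kappa$. Since $YB\subseteq W^+$
and $w_i\ge1$, Lemma~\ref{lemsupport} gives
$$\dim Y+b\le\sum_{\text{pieces }\Sigma}(|\Sigma|-\kappa)_++O(\gamma).$$
Now $b=n-\kappa-a$, and both $b$ and $\kappa-a$ are $\Omega(n)$. So exactly
one piece is larger than $\kappa$, and its complement has size at most
$a-\dim Y+O(\gamma)\le\kappa$. This piece is not $\Sigma_1$, for then
Lemma~\ref{lemsupport} would give $b\le\gamma$. If it is $\Sigma_2$, the same
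lemma gives $\dim Y\le\gamma$. If it is a block, then it is disjoint from $T$,
and $|T|\le a-\dim Y+O(\gamma)$. Thus $A$ is uniform.

Next let $Y=B(-T)$ with $\dim Y>\gamma$, and put $\sigma=|\Supp Y|$. By
Lemma~\ref{lemsupport} we have $\sigma>\kappa$ and
$\dim AY\le\sigma-\kappa+\gamma$. Comparing with Lemma~\ref{lemCD}(a), we find
$$a+\dim Y\le\sigma-\kappa+O(\gamma)\le d-|T|+O(\gamma).$$
Thus $B$ is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thconverse}]
By Lemma~\ref{lemuniform}, Theorem~\ref{thproducts} applies to $A$ and $B$,
with a smaller $\rho$ and with $O(\gamma)$ in place of $\gamma$. We obtain a
curve of genus at most $g'$ with rational points indexed by $\Gamma'$, where
$\Sigma=\Gamma\setminus\Gamma'$ has size $O(\gamma)$. Restricting $W^+$ to
$\Gamma'$ and using Lemma~\ref{lemsupport}, we get
\begin{align*}
d-1+\gamma&\ge\dim W^+[\Sigma]+\dim A'B'\\
&\ge(a-\dim A')+(b-\dim B')+\dim A'B'=d-1+g' .
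\end{align*}
So the genus is at most $\gamma$.

Put $G=G_A+G_B$. The code $C_L(D,G)$ contains $A'B'$ and has dimension at most
$\deg G+1\le\dim A'B'+g'$. The subcode $C_0[\Gamma']$ is orthogonal to $A'B'$
and has dimension at least $k-O(\gamma)$. Hence $C\cap C_L(D,G)^\perp$ has
dimension at least $k-O(\gamma)$. Finally,
$\dim C_L(D,G)^\perp\le n-\dim A'B'\le k+O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thasym}]
For the duals of one-point algebraic geometry codes the order bound is at
least the Goppa bound~\cite{handbook}. This gives the lower bound.

For the upper bound take $\rho=\frac12\min\{\delta,1-\delta\}$, and let
$\varepsilon\le\rho$ and $c_1$ be constants as in Theorem~\ref{thconverse}.
Consider a sequence of codes with $d/n\to\delta$ and limiting rate
$1-\delta-\eta$, so that $\gamma/n\to\eta$. Suppose $\eta<\varepsilon$. Then
for large $n$ there is a curve of genus at most $\gamma$ with at least
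$n-c_1\gamma$ rational points. Hence $n-c_1\gamma\le\Ih\gamma+o(n)$, and so
$\eta\ge1/(\Ih+c_1)$. The theorem follows with $c=\max\{c_1,1/\varepsilon\}$.
\end{proof}

\subsection{Points imposing few conditions on quadrics}

\begin{corollary}\label{corEH}
For every $\rho>0$ there are $\varepsilon,c>0$ such that the following holds
over any algebraically closed field. Consider a finite set of at least
$(2+\rho)(r+1)$ points in linearly general position in $\PP^r$. If it imposes
at most $2r+m$ conditions on quadrics, where $1\le m\le\varepsilon r$, then
all but at most $cm$ of the points lie on an irreducible curve of degree at
most $r+m-1$.
\end{corollary}

\begin{proof}
Choose $n=\lceil(2+\rho)(r+1)\rceil$ of the points, and let $A=B$ be the MDS
code obtained by evaluating linear forms at them. Apply
Theorem~\ref{thproducts} with $\gamma=m$. We have $\dim A'=r+1$, so
$g'\le m-1$. Hence the big curve, which lies in the diagonal of
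$\PP^r\times\PP^r$, gives a curve in $\PP^r$ of degree at most $r+m-1$. It
contains all but $O(m)$ of the chosen points. Adding a point can only enlarge
$Z$, so by Proposition~\ref{propunique} it does not change the big curve.
Therefore all subsets of size $n$ have the same big curve, and it misses only
$O(m)$ points in total.
\end{proof}

\section{Concluding remarks}

We have shown that near the Singleton bound the Feng-Rao method, with all the
refinements in~\cite{salazar,GM}, certifies only codes which are close to
algebraic geometry codes. Theorem~\ref{thasym} can also be read in the other
direction. Any sequence of codes with designed gap $\eta$ to the Singleton
bound, however it is constructed, proves that $\Ih\ge1/\eta-c$.

We have not optimized the constants, and the results give no information on
short codes such as the examples in~\cite{GM}, or on asymptotics over very
small fields. Two questions remain open. We do not know whether $c$ in
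Theorem~\ref{thasym} can be replaced by $0$ for large $q$. Also,
Corollary~\ref{corEH} is not the full conjecture of Eisenbud and Harris, which
for points in uniform position asks for $2r+2m+1$ points, for $m$ up to about
$r$, and for no exceptional points.

\end{document}
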